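\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Counting and Sampling Labeled Chordal Graphs with One Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the $\omega$-colorable labeled chordal graphs on $n$ vertices can be counted exactly, and sampled uniformly, with $O(n^7)$ arithmetic operations. This theorem is due to H\'ebert-Johnson, Lokshtanov, and Vigoda (2023), who track the rounds of simplicial vertex deletion through nine mutually recursive functions. We replace these by one function of three arguments with one recurrence, which comes from cutting the graph along a clique determined by its smallest non-root vertex. Evaluated as written, the recurrence takes $O(n^6)$ operations, and each uniform sample takes a further $O(n^4)$. An optional refinement brings the counting cost down to $O(n^4)$.
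\end{abstract}

\section{Introduction}

To draw a uniformly random member of a graph class, it usually suffices to find a recursive description that produces every member exactly once. For \emph{chordal} graphs, those in which every induced cycle is a triangle, recursive descriptions are plentiful: one can remove a simplicial vertex, or cut along a separating clique. The difficulty is that one graph admits many such steps. We need a rule that selects one of them and leaves pieces that can be counted with little bookkeeping.

The first polynomial-time solution was found by H\'ebert-Johnson, Lokshtanov, and Vigoda~\cite{HLV}. Their main theorem says that, for any $n$ and $\omega\le n$, the $\omega$-colorable labeled chordal graphs on $n$ vertices can be counted and uniformly sampled with $O(n^7)$ arithmetic operations. We give a simpler proof, which also yields a better exponent.

\begin{theorem}\label{thm:main}
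Given positive integers $n$ and $\omega\le n$, the number of $\omega$-colorable chordal graphs with vertex set $\{1,\dots,n\}$ can be computed deterministically with $O(n^6)$ arithmetic operations. After this computation, an exactly uniform random graph from this set can be generated with $O(n^4)$ further operations.
\end{theorem}

Both bounds hold in the worst case, with constants independent of $\omega$, and all integers involved have $O(n^2)$ bits. As in the sampler of~\cite{HLV}, drawing a uniform integer from a given range is a basic operation. (With only fair coins, each draw is simulated by rejection, in at most two attempts on average.)

\subsection{A Brief Survey of Earlier Work}

Wormald~\cite{Wormald} counted labeled chordal graphs by rooting them at cliques and decomposing them according to connectivity. His generating functions record the number of cliques of each size, and they lead to an exponential-time algorithm. Castellv\'i, Drmota, Noy, and Requil\'e~\cite{CDNR} developed this approach into an asymptotic enumeration for bounded treewidth.

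The algorithm of~\cite{HLV} is built on the \emph{evaporation sequence}, obtained by deleting, round after round, all simplicial vertices outside a protected clique. It uses nine counter functions with up to five arguments. Its correctness rests on a series of lemmas that control how deletion times change when graphs are cut and glued. Later work on unlabeled chordal graphs, by H\'ebert-Johnson and Lokshtanov~\cite{HL} and by Sun~\cite{Sun}, extends these same recurrences. Zou et al.~\cite{Zou} count and sample graphs of bounded treewidth with any property expressible in monadic second-order logic, using canonical separators that contain the smallest internal vertex. Their result covers each fixed $\omega$, but its bound is not polynomial in $\omega$. To our knowledge, the proof in~\cite{HLV} has been the only one for unrestricted $\omega$.

\subsection{Methods}

Fix a clique $X$ of a chordal graph $G$, called the \emph{root}, and let $r$ be the smallest vertex outside it. If $r$ is adjacent to all of $X$, we move $r$ into the root. If not, we delete $X$ together with its common neighbors, and let $D$ be the component that contains $r$. Chordality forces $X\cup N(D)$ to be a clique. Hence $G$ is obtained by gluing two smaller rooted graphs:
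\[
G[D\cup N(D)]\ \text{ with root } N(D),\qquad\text{and}\qquad G-D\ \text{ with root } X\cup N(D).
\]
The two pieces can be chosen independently. Because the labels select the cut, there are no deletion times to record or preserve.

Several ingredients are borrowed. Rooting at a clique appears in~\cite{Wormald}. From~\cite{HLV} we take the use of a subset $Z$ of the root to enforce connectivity, the resulting difference of binomial coefficients, and the practice of splitting off the component that contains the smallest label. The gluing lemma and the reduction to connected graphs are standard, and are used there too. Our structural lemma combines a familiar maximality argument with Dirac's proof that minimal separators of chordal graphs are cliques~\cite{Dirac}. It is a close relative of the classical fact that a component adjacent to every vertex of such a separator contains a single vertex adjacent to all of them. The sampler is the usual recursive method~\cite{NW,JVV}. Our contribution is the choice of cut and the recurrence that it gives. No result from the literature is assumed in the proofs.

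\subsection{Overview of the Paper}

Section~\ref{sec:counting} states the recurrence and derives the counting algorithm from it, and Section~\ref{sec:example} works through small cases. The recurrence is proved in Section~\ref{sec:proof}. Section~\ref{sec:sampling} gives the sampler and finishes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:faster}, which is not needed for the theorem, speeds up the counting.

\section{Preliminaries}

Graphs are simple, and their vertices are positive integers. For $D\subseteq V(G)$, we write $G[D]$ for the induced subgraph, $G-D$ for $G[V(G)\setminus D]$, and $N(D)$ for the set of vertices outside $D$ that have a neighbor in $D$. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. The empty set counts as a clique. We abbreviate $X\cup\{r\}$ to $X+r$. The union $G_1\cup G_2$ has all vertices and all edges of the two graphs.

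We fix $\omega$ throughout, and call a graph \emph{valid} if it is chordal and has a proper coloring with at most $\omega$ colors. Induced subgraphs of valid graphs are valid.

\section{Counting labeled chordal graphs}\label{sec:counting}

\subsection{Setup for the counting algorithm}

The piece $D$ described above must be connected, and each vertex of its root must have a neighbor in it. The following family remembers this requirement while the root grows: $X$ is the current root, and $Z$ is the root with which the piece began.

\begin{definition}\label{def:F}
Let $Z\subseteq X\subseteq V$ be finite sets of positive integers with $Z\ne V$. Let $F(V,X,Z)$ be the set of valid graphs with vertex set $V$ in which
\begin{enumerate}
\item[(i)] $X$ is a clique, and
\item[(ii)] $V\setminus Z$ is connected and $N(V\setminus Z)=Z$.
\end{enumerate}
By relabeling, the size of this set depends only on $x=|X|$, $k=|V\setminus X|$, and $z=|Z|$. We denote it by $f(x,k,z)$.
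\end{definition}

In particular, $f(0,n,0)$ is the number of connected valid graphs on $n$ given vertices. If $k=0$, then $z<x$ and the only candidate is the complete graph, so
\begin{equation}\label{eq:base}
f(x,0,z)=\begin{cases}1&\text{if }x\le\omega,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The recurrence}

Suppose $k\ge1$, and let $r=\min(V\setminus X)$. The candidates for the pair $(D,N(D))$ are as follows.

\begin{definition}\label{def:adm}
A pair of sets $(D,S)$ is \emph{admissible} if
\[
r\in D\subseteq V\setminus X,\qquad S\subseteq V\setminus D,\qquad X\not\subseteq S,\qquad S\not\subseteq Z.
\]
Its \emph{type} is $(d,\ell,i)=(|D|,\,|S\setminus X|,\,|S\cap X|)$.
\end{definition}

The condition $X\not\subseteq S$ says that $i<x$, and the condition $S\not\subseteq Z$ is automatic unless $\ell=0$. Choosing $D\setminus\{r\}$, $S\setminus X$, and $S\cap X$ in turn, we see that for $i<x$ the number of admissible pairs of type $(d,\ell,i)$ is
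\[
p(d,\ell,i)=\binom{k-1}{d-1}\binom{k-d}{\ell}\cdot
\begin{cases}\binom{x}{i}&\text{if }\ell>0,\\[3pt]\binom{x}{i}-\binom{z}{i}&\text{if }\ell=0.\end{cases}
\]
We suppress the dependence of $p$ on $x,k,z$.

\begin{lemma}\label{lem:rec}
For $k\ge1$ and $0\le z\le x$,
\begin{equation}\label{eq:rec}
f(x,k,z)=f(x+1,k-1,z)+\sum_{d=1}^{k}\sum_{\ell=0}^{k-d}\sum_{i=0}^{x-1}p(d,\ell,i)\,f(i+\ell,d,i+\ell)\,f(x+\ell,k-d-\ell,z),
\end{equation}
where terms with $p(d,\ell,i)=0$ are omitted.
\end{lemma}

The proof is in Section~\ref{sec:proof}.

\subsection{Proof of Theorem~\ref{thm:main} (counting)}

In every entry on the right side of~\eqref{eq:rec}, the first two arguments sum to at most $x+k$, and the first argument plus twice the second is less than $x+2k$. (For $f(i+\ell,d,i+\ell)$, use $i<x$ and $\ell+d\le k$.) After tabulating the binomial coefficients by Pascal's rule, we can therefore compute all entries with $x+k\le n$ in increasing order of $x+2k$. There are $O(n^3)$ entries with $O(n^3)$ terms each, so this takes $O(n^6)$ operations.

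Let $a(m)$ be the number of valid graphs on $m$ given vertices, with $a(0)=1$. A graph is valid exactly when its components are. Classifying by the component of the smallest vertex gives
\begin{equation}\label{eq:all}
a(m)=\sum_{k=1}^m\binom{m-1}{k-1}f(0,k,0)\,a(m-k).
\end{equation}
Thus $a(n)$ is obtained with $O(n^2)$ more operations. Every value of $f$ or $a$ that we use counts graphs on at most $n$ given vertices, so it has $O(n^2)$ bits.\qed

\section{Small cases of the counting algorithm}\label{sec:example}

The first values can be computed by hand. For four vertices, \eqref{eq:rec} gives $f(0,4,0)=f(1,3,0)$ and
\[
f(1,3,0)=f(2,2,0)+2f(1,1,1)f(2,1,0)+f(2,1,2)f(3,0,0)+2f(1,2,1)f(2,0,0).
\]
The right side is $8+4+0+4=16$ for $\omega=2$, which is the number of labeled trees on four vertices. It is $21+6+1+6=34$ for $\omega=3$, and $22+6+1+6=35$ for $\omega=4$. For five vertices and $\omega=5$, the first term followed by the terms with $d=1,2,3$ gives $f(1,4,0)=303+88+75+75=541$. These values agree with the tables in~\cite{HLV}.

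\section{Proof of Lemma~\ref{lem:rec} (the recurrence)}\label{sec:proof}

\subsection{Chordal graph properties}

\begin{lemma}\label{lem:glue}
If $G_1$ and $G_2$ are valid and $S=V(G_1)\cap V(G_2)$ is a clique in both, then $G_1\cup G_2$ is valid.
\end{lemma}

\begin{proof}
An induced cycle of length at least four meets the clique $S$ in at most two vertices, which are consecutive if there are two. The rest of the cycle is connected and avoids $S$, so it lies on one side of $S$. The whole cycle would then be induced in $G_1$ or in $G_2$, which is impossible. Proper colorings of $G_1$ and $G_2$ are both injective on $S$, so we can permute the colors of one to agree with the other on $S$.
\end{proof}

Given a clique $X$ of a graph, a \emph{branch} is a connected set $D$, disjoint from $X$, such that $X\cup N(D)$ is a clique and $X\not\subseteq N(D)$.

\begin{lemma}\label{lem:branch}
Let $X$ be a clique of a chordal graph $G$, and let $r\in V(G)\setminus X$. If $X+r$ is a clique, then $r$ lies in no branch. Otherwise, $r$ lies in exactly one branch.
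\end{lemma}

\begin{proof}
Let $U$ be the set of vertices $v\notin X$ for which $X+v$ is not a clique. A branch $D$ is contained in $U$ because $X\not\subseteq N(D)$, and it has no neighbor in $U\setminus D$ because $X\cup N(D)$ is a clique. So every branch is a component of $G[U]$. It remains to show that each $r\in U$ lies in some branch.

Choose a maximal connected set $D$ that contains $r$, is disjoint from $X$, and satisfies $X\not\subseteq N(D)$. Such sets exist, since $\{r\}$ is one. Let $u$ be any vertex of $X\setminus N(D)$. Then $u$ is adjacent to every $s\in N(D)$. For $s\in X$ this holds because $X$ is a clique. For $s\notin X$ it holds because otherwise $D+s$ would contradict the maximality of $D$.

Suppose two vertices $s,t\in N(D)$ are nonadjacent, and take a shortest path from $s$ to $t$ with interior in $D$. The vertex $u$ is adjacent to both ends of this path and to none of its interior vertices, so it closes an induced cycle of length at least four. This is impossible, so $N(D)$ is a clique. As $u\in X\setminus N(D)$ was arbitrary, $X\cup N(D)$ is also a clique, and $D$ is a branch.
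\end{proof}

\subsection{The two pieces are independent}

\begin{lemma}\label{lem:product}
Let $Z\subseteq X\subseteq V$, let $\emptyset\ne D\subseteq V\setminus X$, and let $S\subseteq V\setminus D$ with $S\not\subseteq Z$. Consider the graphs $G\in F(V,X,Z)$ in which $D$ is connected, $N(D)=S$, and $X\cup S$ is a clique. The map $G\mapsto(G[D\cup S],\,G-D)$ is a bijection from these graphs onto
\[
F(D\cup S,S,S)\times F(V\setminus D,X\cup S,Z),
\]
and its inverse is $(G_1,G_2)\mapsto G_1\cup G_2$.
\end{lemma}

\begin{proof}
Fix $s\in S\setminus Z$, and let $R=V\setminus(D\cup Z)$, so that $s\in R$.

Let $G$ be as in the statement. Both induced subgraphs are valid, and their union is $G$ since $N(D)=S$. The hypotheses on $D$ and $S$ say that $G[D\cup S]\in F(D\cup S,S,S)$. In $G-D$, the set $X\cup S$ is a clique, so $s$ is adjacent to all of $Z$. A shortest path in $G-Z$ between two vertices of $R$ avoids $D$: otherwise it would enter and leave $D$ through two vertices of the clique $S$, and could be shortened. Thus $R$ is connected, and $G-D\in F(V\setminus D,X\cup S,Z)$.

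Conversely, let $(G_1,G_2)$ belong to the product, and let $G=G_1\cup G_2$. The two graphs share exactly the vertices of $S$, which is a clique in both. Hence $G[D\cup S]=G_1$ and $G-D=G_2$, and $G$ is valid by Lemma~\ref{lem:glue}. From $G_1$ we see that $D$ is connected and $N(D)=S$. From $G_2$ we see that $R$ is connected and $X\cup S$ is a clique. Finally, $s\in R$ has a neighbor in $D$ and is adjacent to all of $Z$. So $V\setminus Z=D\cup R$ is connected and has neighborhood $Z$, which shows that $G\in F(V,X,Z)$.
\end{proof}

\subsection{Wrapping up the proof of Lemma~\ref{lem:rec}}

The graphs of $F(V,X,Z)$ in which $X+r$ is a clique form the set $F(V,X+r,Z)$. They give the first term of~\eqref{eq:rec}.

By Lemma~\ref{lem:branch}, the remaining graphs are exactly those in which $r$ lies in a branch $D$, and this branch is unique. Put $S=N(D)$. We claim that $(D,S)$ is admissible. Only the condition $S\not\subseteq Z$ needs an argument. If $S\subseteq Z$, then $D$ is a component of $G-Z$, so Definition~\ref{def:F}(ii) gives $D=V\setminus Z$ and $S=Z$. But then $X\subseteq V\setminus D=S$, contrary to the definition of a branch.

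For a fixed admissible pair $(D,S)$, the graphs in which $D$ is a branch with neighborhood $S$ are precisely those of Lemma~\ref{lem:product}. We therefore have a bijection
\begin{equation}\label{eq:bij}
F(V,X,Z)\ \longleftrightarrow\ F(V,X+r,Z)\ \sqcup\bigsqcup_{(D,S)\text{ admissible}}F(D\cup S,S,S)\times F(V\setminus D,X\cup S,Z).
\end{equation}
For a pair of type $(d,\ell,i)$, the two factors have sizes $f(i+\ell,d,i+\ell)$ and $f(x+\ell,k-d-\ell,z)$. Grouping the pairs by type gives~\eqref{eq:rec}.\qed

\section{Sampling labeled chordal graphs}\label{sec:sampling}

Assume that the values of $f$ and $a$ have been computed. The following procedure, $\textsc{Sample}(V,X,Z)$, is only called when $F(V,X,Z)\ne\emptyset$.
\begin{enumerate}
\item If $V=X$, return the complete graph on $V$.
\item Let $r=\min(V\setminus X)$. Choose one term on the right side of~\eqref{eq:rec}, with probability proportional to its value.
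\item If it is the first term, return $\textsc{Sample}(V,X+r,Z)$.
\item If it is the term indexed by $(d,\ell,i)$, choose a uniform admissible pair $(D,S)$ of that type. Using independent calls, return
\[
\textsc{Sample}(D\cup S,S,S)\ \cup\ \textsc{Sample}(V\setminus D,X\cup S,Z).
\]
\end{enumerate}

\begin{lemma}\label{lem:sample}
For $|V|\le n$, the procedure returns a uniform element of $F(V,X,Z)$ and uses $O((k+1)n^3)$ operations, where $k=|V\setminus X|$.
\end{lemma}

\begin{proof}
\textbf{Correctness.} We use induction on $x+2k$, the case $k=0$ being clear. Terms of value zero are never chosen, so every recursive call is to a nonempty family. By~\eqref{eq:bij}, each graph of $F(V,X,Z)$ belongs to exactly one term of~\eqref{eq:rec}, and the value $T$ of a term is the number of graphs that belong to it. The term is chosen with probability $T/f(x,k,z)$. By induction, step 3 or step 4 then produces each of its graphs with probability $1/T$.

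\textbf{Running time.} Step 2 takes $O(n^3)$ operations: draw a uniform integer between $1$ and $f(x,k,z)$, and locate it among the partial sums. In step 4, we choose $D\setminus\{r\}$, $S\setminus X$, and $S\cap X$ in turn as uniform subsets of the prescribed sizes, with $O(n)$ operations. When $\ell=0$ we also need $S\cap X\not\subseteq Z$, and in this case $i\ge1$. To achieve this, list $X$ with $Z$ first, choose the position $j\in\{z+1,\dots,x\}$ of the last element of $S\cap X$ with probability proportional to $\binom{j-1}{i-1}$, and choose the other $i-1$ elements uniformly from the earlier positions. Forming the union takes $O(n^2)$ operations.

It remains to count the calls. We claim that step 2 is executed at most $2k$ times in total, and at most $2k-1$ times if $X=Z$. This holds for $k=0$, where $X\ne Z$. By induction, the total is at most $1+2(k-1)=2k-1$ if step 3 is taken. If step 4 is taken, it is at most
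\[
1+(2d-1)+2(k-d-\ell)=2k-2\ell,
\]
and $X=Z$ forces $\ell\ge1$ because $S\not\subseteq Z$. This proves the claim, so there are $O(k+1)$ calls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (sampling)]
To sample a valid graph on a set $W$ of $m\ge1$ vertices, choose $k$ with probability proportional to the $k$th term of~\eqref{eq:all}. (The sum is positive, since the edgeless graph is valid.) Choose a uniform $k$-subset $C\subseteq W$ containing $\min W$, put the graph $\textsc{Sample}(C,\emptyset,\emptyset)$ on $C$, and repeat on $W\setminus C$ until no vertices remain. By induction, each valid graph on $W$ is produced with probability
\[
\frac{\binom{m-1}{k-1}f(0,k,0)\,a(m-k)}{a(m)}\cdot\frac1{\binom{m-1}{k-1}}\cdot\frac1{f(0,k,0)}\cdot\frac1{a(m-k)}=\frac1{a(m)}.
\]
Starting from $W=\{1,\dots,n\}$, the component sizes sum to $n$, so Lemma~\ref{lem:sample} bounds the total cost by $O(n^4)$.
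\end{proof}

\section{Faster counting of labeled chordal graphs}\label{sec:faster}

\begin{proposition}\label{prop:fast}
The bound $O(n^6)$ in Theorem~\ref{thm:main} can be replaced by $O(n^4)$.
\end{proposition}

\begin{proof}
Let $k\ge1$. If $z=x$, the terms of~\eqref{eq:rec} with $\ell=0$ vanish. In the other terms, the dependence on $i$ is collected in the sum
\[
h(x,\ell,d)=\sum_{i=0}^{x-1}\binom xi f(i+\ell,d,i+\ell),
\]
which does not involve $k$. Given $h$, each of the $O(n^2)$ entries with $z=x$ costs $O(n^2)$ operations.

If $z<x$, we instead let $D$ be the component of $G-X$ that contains $r$, as in the recurrence for $\tilde g$ in~\cite{HLV}. Then $S=N(D)$ is a subset of $X$. It is not contained in $Z$, because $V\setminus Z$ is connected and strictly contains $D$. Applying Lemma~\ref{lem:product} to each such pair $(D,S)$ gives
\[
f(x,k,z)=\sum_{d=1}^k\binom{k-1}{d-1}q(x,d,z)\,f(x,k-d,z),\qquad
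q(x,d,z)=\sum_{i=0}^x\left(\binom xi-\binom zi\right)f(i,d,i).
\]
Given $q$, each of the $O(n^3)$ entries with $z<x$ costs $O(n)$ operations.

There are $O(n^3)$ values of $h$ and $q$. Each is computed with $O(n)$ operations when first needed, and is then stored. The only dependence that fails to decrease $x+2k$ is that of $f(x,k,z)$, with $z<x$, on $f(x,k,x)$. So we keep the earlier order of evaluation and, in case of a tie, compute the entries with $z=x$ first.
\end{proof}

\section{Conclusion}

Exact counting and uniform sampling of $\omega$-colorable labeled chordal graphs both follow from the bijection~\eqref{eq:bij}, and that bijection rests on one structural fact: a vertex that cannot join the root lies in a unique branch. The algorithms for unlabeled chordal graphs in~\cite{HL,Sun} are built on the evaporation recurrences. Since the branches are defined without reference to labels, it is natural to ask whether they can shorten those algorithms as well.

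\end{document}
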